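\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We prove that, at every density $d<1/2$, a random group with relators of length $\ell$ and a
nonabelian free group agree simultaneously on all universal sentences in $t$ variables of length
at most $c\ell/\log t$. This is optimal up to the constant: for $0<d<1/2$ the shortest universal
sentence that separates the two groups has length of order $\ell/\log\ell$.
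\end{abstract}

\title{Universal sentences in random groups: the length threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Gromov's density model \cite{Gr} gives a meaning to the phrase ``a typical finitely presented
group''. One fixes a free group $\F_n$, with $n\geq 2$, and a density $d$, and kills
$(2n-1)^{d\ell}$ random reduced words of length $\ell$. For $d<1/2$ the quotient $\Gamma_\ell$
is infinite, torsion-free and hyperbolic \emph{almost surely}, that is, with probability tending
to $1$ as $\ell\to\infty$. For $d>1/2$ it almost surely has at most two elements. We refer to
\cite{Ol1} for a survey.

Nonabelian free groups, for their part, all have the same first-order theory, by the work of
Sela \cite{Se} and of Kharlampovich and Myasnikov \cite{KM} on Tarski's problem. J.~Knight
conjectured that no single sentence can tell a random group from a free one. Kharlampovich and
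Sklinos proved this at densities $d<1/16$, first for universal sentences \cite{KS1} and then for
$\forall\exists$-sentences \cite{KS2}. Massalha reached all densities $d<1/2$ for universal
sentences \cite{Ma1} and for sentences of minimal rank \cite{Ma2}. The preprint \cite{KMS} of
Kharlampovich, Miasnikov and Sklinos treats arbitrary sentences at $d<1/2$.

In all these results the sentence is fixed before $\ell$ goes to infinity. Some restriction is
necessary, because $\Gamma_\ell$ does not have the universal theory of a free group
\cite[Section 3]{KS1}. A diagonal argument allows the sentence to grow with $\ell$, but at an
unspecified rate. In this paper we find the right rate for universal sentences. The
\emph{length} of a sentence is the total length of the words in its atomic formulas, and
\emph{constants} stand for the generators of $\F_n$ and their images in $\Gamma_\ell$.

\begin{thmIntro}\label{main}
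Let $n\geq2$ and $0\leq d<1/2$. There are $c,C>0$, depending only on $n$ and $d$, such that
almost surely the following hold for all $t$ at once.
\begin{enumerate}
\item If $t\geq2$, then every universal sentence with at most $t$ variables and of length at
most $c\ell/\log t$, with or without constants, is true in $\Gamma_\ell$ if and only if it is
true in $\F_n$.
\item If $n\leq t\leq\ell$, then some universal sentence with at most $t$ variables and of
length at most $C\ell/\log t$ is true in $\F_n$ and false in $\Gamma_\ell$. When $d>0$ it can be
taken without constants.
\end{enumerate}
\end{thmIntro}

Thus the shortest universal sentence that separates $\Gamma_\ell$ from $\F_n$ has length of
order $\ell/\log\ell$, and the shortest one in a fixed number $t\geq n$ of variables has length
of order $\ell$. Part (1) covers exponentially many sentences in the same group, and for a
single sentence it gives the theorems of \cite{KS1} and \cite{Ma1}. It does not address
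alternating quantifiers, so it does not contain the results of \cite{KS2,Ma2,KMS}. None of these
five papers is used in the proof. At $d=0$ we prove optimality only with constants.

Behind part (1) there is a statement about equations. For one fixed system it is the main
theorem of \cite{Ma1}, and for $d<1/16$ that case goes back to \cite{KS1}.

\begin{thmIntro}\label{lifting}
With $n,d,c$ as above, almost surely the following holds. For every $t\geq 2$ and every system
of equations in at most $t$ variables, with constants, of total length at most $c\ell/\log t$,
each solution in $\Gamma_\ell$ is the image of a solution in $\F_n$. In particular, a subgroup
of $\Gamma_\ell$ is free if it has a presentation with $t$ generators and relators of total
length at most $c\ell/\log t$.
\end{thmIntro}

For example, $\Gamma_\ell$ contains no closed orientable surface group of genus between $1$ and
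$c\ell/(4\log\ell)$, whereas Calegari and Walker \cite{CW} construct surface subgroups of genus
$O(\ell)$. Also, the total relator length $L$ of any finite presentation of any non-free
subgroup satisfies $L\log L\geq c\ell$. Kapovich and Schupp \cite{KaS} obtained an inequality of
this form for presentations of a random one-relator group itself.

The two-step plan of the proof comes from \cite{KS1}: bound the number of relators that a
solution needs, and then eliminate these relators one at a time. In \cite{KS1,Ma1} the first
step rests on the shortening argument, which does not say how the bound depends on the system.
We need a bound that is linear in the length of the system and independent of $\ell$. We get it
from a one-parameter family of sections $\Gamma_\ell\to\F_n$ which, on average over the
parameter, are multiplicative up to boundedly many relators (Theorem \ref{sections}). These are
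canonical representatives in the spirit of Rips and Sela \cite{RS}. Their slices, and the idea
of choosing a good value of a parameter, are taken from \cite{RS}. The cylinders are different:
ours minimize a predimension, like Hrushovski's self-sufficient closures \cite{Hr}, and their
stability comes from integrating the derivative of the minimum. For the second step we modify
all occurrences of a subword of length about $\log\ell$. Such maps are relatives of the
quasimorphisms of Brooks \cite{Br} and of Hartnick and Schweitzer \cite{HS}, and we use them
much as Plandowski and Rytter \cite{PR} treat minimal solutions of word equations.

Sections \ref{Logic}--\ref{Cells} contain the definitions, the probabilistic input, and three
lemmas on cells in the Cayley graph. Section \ref{Reduce} reduces the main theorem to a
statement on sets of words. Section \ref{Bound}, the core of the paper, proves the linear bound.
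In Section \ref{Subst} we eliminate the relators and deduce both theorems.

\section{First-order logic \& the length of a sentence}\label{Logic}

We work in the language of groups, expanded by constants for a basis $e_1,\ldots,e_n$ of $\F_n$.
In a quotient of $\F_n$ the constants denote the images of the basis. A \emph{word}
$u(\bar x)$ is a finite string of variables, constants and their inverses, and $|u|$ is its
number of letters. Every atomic formula can be written as $u(\bar x)=1$ without changing the
number of occurrences of variables and constants.

\begin{definition}
A \emph{universal sentence} has the form $\forall\bar x\,Q(\bar x)$, where $Q$ is a Boolean
combination of formulas $u_1(\bar x)=1,\ldots,u_s(\bar x)=1$. Its \emph{length} is
$|u_1|+\cdots+|u_s|$.
\end{definition}

We discard variables that occur in no $u_i$, so a sentence of length $L$ has at most $L$
variables. The following standard device trades length for variables.

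\begin{definition}[Abbreviation]\label{abbrev}
Consider words over an alphabet of $q\geq2$ letters, where inverse letters are counted
separately, and let $j\geq1$. Introduce a variable $y_v$ for each nonempty word $v$ of length at
most $j$. There are at most $2q^j$ of these. The \emph{defining words} are $y_z^{-1}z$ and
$y_{vz}^{-1}y_vz$, where $z$ is a letter and $1\leq |v|<j$. Their total length is at most
$6q^j$, and they all vanish exactly when $y_v=v$ for all $v$. The \emph{$j$-abbreviation} of a
word $u$ is obtained by cutting $u$ into $\lceil |u|/j\rceil$ blocks of length at most $j$ and
replacing each block $v$ by $y_v$.
\end{definition}

\section{The density model and background results}\label{Model}

\subsection{The model}
Fix $n\geq2$ and $0\leq d<1/2$, and put
$$\eta=\frac{1/2-d}{10}.$$
Let $r_1,\ldots,r_N$, where $N=\lfloor(2n-1)^{d\ell}\rfloor$, be independent and uniformly
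distributed reduced words of length $\ell$. We write
$\Gamma=\Gamma_\ell=\langle e_1,\ldots,e_n\mid r_1,\ldots,r_N\rangle$. Let $\pi:\F_n\to\Gamma$
be the quotient map and $X$ the Cayley graph of $\Gamma$. Paths in $X$ are edge paths, and
elements of $\F_n$ are identified with reduced words.

For $g\in\ker\pi$, let $\Area(g)$ be the least number of factors in an expression of $g$ as a
product of conjugates of the $r_i^{\pm1}$. Area is subadditive and is invariant under
conjugation and inversion. The area of a closed path is the area of its label.

\begin{fact}[Gromov, Ollivier; see \cite{Ol1} and {\cite[Theorem 2 and its corollaries]{Ol2}}]
\label{hyp}
Let $0<\varepsilon<1-2d$. Almost surely $\Gamma$ is torsion-free, every reduced van Kampen
diagram with $s$ faces has boundary length at least $(1-2d-\varepsilon)\ell s$, and $X$ is
$\delta$-hyperbolic with $\delta\leq12\ell/(1-2d-\varepsilon)^2$.
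\end{fact}

Consequently there is an integer $\kappa=\kappa(d)\geq1$ such that almost surely:
\begin{itemize}
\item[(R1)] $\Gamma$ is torsion-free.
\item[(R2)] A closed path of length $L$ in $X$ bounds a van Kampen diagram with at most
$\kappa L/\ell$ faces. In particular its area is at most $\kappa L/\ell$, and every cycle of $X$
has length at least $\ell/\kappa$.
\item[(R3)] Geodesic triangles in $X$ are $\kappa\ell$-thin, meaning that the fibres of the map
to the comparison tripod have diameter at most $\kappa\ell$. For each triangle some vertex of
$X$ is within $\kappa\ell$ of all three sides.
\end{itemize}

\subsection{Subwords of the relators}
Let $k$ be the least odd integer with $k\geq(20/\eta)\log\ell$, the logarithm being natural. A
\emph{pattern} is a pair $\{w,w^{-1}\}$, where $w$ is a reduced word of length $k$. An
\emph{occurrence} of the pattern in a reduced word is an occurrence of $w$ or of $w^{-1}$ as a
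subword. An occurrence of $w$ and an occurrence of $w^{-1}$ never share a letter, since their
overlap would be a nonempty reduced word equal to its own inverse.

\begin{lemma}\label{patterns}
Almost surely the following holds.
\begin{itemize}
\item[(R4)] For $1\leq s\leq\ell$, any $s$ relators with distinct indices contain together at
least $(1/2+9\eta)s\ell$ different patterns.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s$ distinct indices and read the corresponding relators one after the other. They contain
$s(\ell-k+1)$ occurrences of patterns. Call an occurrence \emph{repeated} if the same pattern
has an occurrence that starts earlier. Suppose that there are fewer than
$(1/2+9\eta)s\ell=(1-d-\eta)s\ell$ different patterns. Then, for large $\ell$, at least
$(d+\eta/2)s\ell$ occurrences are repeated.

Select the first repeated occurrence, then the first one that starts after it ends, and so on.
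The selected occurrences are disjoint and cover the first letter of every repeated occurrence.
So there are at most $s\ell/k$ of them, and they contain at least $(d+\eta/2)s\ell$ letters. For
each of them record its position, the position of an earlier occurrence of its pattern, and
whether the two subwords are equal or inverse. The number of possible records is at most
$$(2\ell^4+1)^{s\ell/k}\leq\ell^{5s\ell/k}\leq(2n-1)^{\eta s\ell/4}.$$

A record prescribes each letter of a selected occurrence in terms of an earlier letter. For
inverse subwords this holds because they do not overlap. Given all earlier letters, a letter
takes a prescribed value with probability at most $1/(2n-1)$. Summing over $s$, the indices and
the records, we see that (R4) fails with probability at most
$$\sum_{s\geq1}(2n-1)^{ds\ell+\eta s\ell/4-(d+\eta/2)s\ell}
=\sum_{s\geq1}(2n-1)^{-\eta s\ell/4},$$
which tends to $0$.
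\end{proof}

From here until Subsection \ref{final} the arguments are deterministic. We assume (R1)--(R4) and
that $\ell$ is large in terms of $n$ and $d$. \emph{The constants implied by $O(\cdot)$ depend
only on $d$.}

\section{Cells and van Kampen diagrams}\label{Cells}

A \emph{cell} is a pair $(g,i)$ with $g\in\Gamma$ and $1\leq i\leq N$. It is \emph{based} at
$g$, and its \emph{boundary} is the closed path at $g$ labelled $r_i$. The boundary need not be
embedded, and it stays within $\ell/2$ of $g$. The vertices and edges of a cell are those of its
boundary. The group $\Gamma$ acts freely on cells.

For a path, a subgraph or a set of cells, $E(\cdot)$ denotes the set of unoriented edges
involved. Chains have coefficients in $\Z/2\Z$ and are identified with their supports. For a
finite set of cells $Z$, the chain $\partial Z$ is the sum of their boundaries.

The first lemma is a variant of the non-planar isoperimetric inequalities of \cite{Od,Ts}.
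Ordering the relators by multiplicity is Ollivier's device, see \cite{Ol2}.

\begin{lemma}\label{many}
Let $K\geq1$, and let $\ell$ be large in terms of $K$ and $d$. Let $Y$ be a set of at most $K$
cells. Let $p$ be a reduced path, possibly trivial, of length at most $K\ell$, whose label
contains at most $\eta\ell$ different patterns. Then
$$|E(Y)\setminus E(p)|\geq(1/2+7\eta)\,\ell\,|Y|.$$
\end{lemma}

\begin{proof}
We may assume that $Y\neq\emptyset$. List the relators used by $Y$ so that their multiplicities
satisfy $m_1\geq\cdots\geq m_s$, and put $m_{s+1}=0$. Let $a_j$ be the number of patterns that
occur in the $j$-th relator, but neither in an earlier one nor in the label of $p$. By (R4) we
have $a_1+\cdots+a_j\geq(1/2+8\eta)j\ell$. Hence
$$\sum_jm_ja_j=\sum_j(m_j-m_{j+1})(a_1+\cdots+a_j)\geq(1/2+8\eta)\,\ell\,|Y|.$$

For each pattern counted by $a_j$ choose one occurrence in the $j$-th relator. In every cell of
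$Y$ that bears this relator, the occurrence gives a subpath of length $k$ of the boundary, which
we call a \emph{window}. There are $\sum m_ja_j$ windows. None is a subpath of $p$, in either
direction. No two coincide as unoriented paths: they would have the same pattern, hence the same
relator and position, and the same direction since $w\neq w^{-1}$, so they would belong to the
same cell.

Cut $p$ and the boundaries of the cells into at most $6\kappa K$ arcs, each shorter than
$\ell/(2\kappa)$. By (R2) the union of two arcs is a forest. So each arc is embedded, and two
arcs meet in a segment or not at all. Discard a window if its middle edge is traversed, in an
arc $A$, within distance $k$ along $A$ of an endpoint of $A\cap A'$ for some arc $A'$. Here
$A'=A$ is allowed. At most $4(k+1)(6\kappa K)^2\leq\eta\ell$ windows are discarded.

If the middle edge of a remaining window lies on an arc, then so does the whole window.
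Therefore the middle edges of the remaining windows are pairwise distinct and do not lie on $p$.
\end{proof}

Cells that fill the space between a geodesic and a subgraph satisfy an inequality in the
opposite direction. The gap between the two inequalities drives the rest of the paper.

\begin{lemma}\label{few}
Let $H$ be a subgraph of $X$, let $\lambda$ be a geodesic, possibly trivial, and let $Z$ be a
finite set of cells such that $\partial Z+\lambda$ is supported in $H$. Then
$|E(Z)\setminus E(H)|\leq\ell|Z|/2$.
\end{lemma}

\begin{proof}
The chain $p=\partial Z+\lambda$ has the same boundary as $\lambda$, so it contains a path
between the endpoints of $\lambda$. Thus $|p|\geq|\lambda|$, and
$|p\setminus\lambda|\geq|\lambda\setminus p|$. Suppose that $E(Z)\setminus E(H)$ has $a$ edges
on $\lambda$ and $a'$ other edges. Then $a\leq|\lambda\setminus p|$. Each of the $a'$ other
edges is absent from $\partial Z$, so the boundaries of the cells of $Z$ traverse it at least
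twice. They also traverse the edges of $p\setminus\lambda$, which lie in $H$. Hence
$\ell|Z|\geq a+2a'+|p\setminus\lambda|\geq2(a+a')$.
\end{proof}

\begin{lemma}\label{filling}
There is $C_1=C_1(d)$ such that every geodesic triangle equals $\partial W$ for a finite set of
cells $W$ with the following property: for every $s\geq1$, at most $C_1s$ cells of $W$ are based
in any ball of radius $s\ell$.
\end{lemma}

\begin{proof}
At each corner, mark on the two adjacent sides the points at distance $0,\ell,2\ell,\ldots$ from
the corner, up to the Gromov product at that corner. Join corresponding points by geodesics,
which have length at most $\kappa\ell$ by (R3). This writes the triangle as a sum of closed
paths of length at most $(3\kappa+6)\ell$. Fill each of them using (R2), and let $W$ be the sum
of the resulting cells. Each diagram has $O(1)$ faces and stays within $O(\ell)$ of the marked
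points that define it. As the sides are geodesics, a ball of radius $s\ell$ meets $O(s)$ of the
diagrams.
\end{proof}

\section{Reducing universal sentences to short sets of words}\label{Reduce}

\begin{definition}
A finite set $U$ of words in $\bar x$ and the constants is \emph{good} if:
\begin{itemize}
\item[(G1)] every tuple $\bar b$ in $\Gamma$ has a preimage $\bar a$ in $\F_n$ such that
$u(\bar a)=1$ whenever $u\in U$ and $u(\bar b)=1$;
\item[(G2)] for every tuple $\bar a$ in $\F_n$ there is a tuple $\bar b$ in $\Gamma$ such that
exactly the same words of $U$ vanish at $\bar a$ and at $\bar b$.
\end{itemize}
\end{definition}

In (G1), too, the same words of $U$ vanish at $\bar a$ and at $\bar b$, because
$\pi(\bar a)=\bar b$. So if $U$ is good, the formulas $u=1$, for $u\in U$, realize the same
combinations of truth values in $\Gamma$ and in $\F_n$. The two groups then agree on every
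universal sentence built from these formulas. Sections \ref{Bound} and \ref{Subst} prove the
following.

\begin{proposition}\label{core}
There is $c_0=c_0(d)>0$ such that every set of words of total length at most $c_0\ell/\log\ell$
is good.
\end{proposition}

\begin{lemma}\label{compress}
Assume Proposition \ref{core}, and put $c=c_0/(16(n+2))$. For $t\geq2$, every set $U$ of words
in $t$ variables and the constants, of total length $L\leq c\ell/\log t$, is good.
\end{lemma}

\begin{proof}
The alphabet has $q=2(t+n)\leq t^{n+2}$ letters, so $L\leq c_0\ell/(16\log q)$. If
$q>\sqrt\ell$, then Proposition \ref{core} applies to $U$. Otherwise let $j\geq 1$ be the
largest integer with $q^j\leq\sqrt\ell$, so that $j\geq\log\ell/(4\log q)$. Let $U'$ consist of
the defining words and the $j$-abbreviations of the words of $U$. At most $2\sqrt\ell$ nonempty
words of $U$ have length at most $j$. Hence the total length of $U'$ is at most
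$$6\sqrt\ell+2\sqrt\ell+\frac{2L}{j}\leq8\sqrt\ell+\frac{c_0\ell}{2\log\ell}
\leq\frac{c_0\ell}{\log\ell},$$
and $U'$ is good. Given a tuple in either group, extend it by giving $y_v$ the value of $v$, and
apply (G1) or (G2) for $U'$. The defining words vanish at the resulting tuple, so each
abbreviation takes there the value of the original word. Thus $U$ is good.
\end{proof}

\section{Bounding the area of solutions}\label{Bound}

In this section we show that a solution in $\Gamma$ of a system of length $L$ has a preimage in
$\F_n$ which solves the system up to $O(L)$ relators. We thicken each geodesic to a convex
subgraph that depends on a parameter
$$\alpha\in J=[\alpha_0,\alpha_1]=[1/2+\eta,\ 1/2+2\eta].$$
We then show that, on average over $\alpha$, cutting the geodesic in two changes only boundedly
many cells of the thickening. Finally we run a path through each thickening by a local rule.

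Fix an integer $\rho=\rho(d)$ such that
$$\rho\geq5/\eta,\qquad\rho\geq8C_1+4\kappa,\qquad(1+\eta)^\rho>2\rho^2,$$
and put $M=\rho^2$.

\subsection{Hulls}
A \emph{frame} is a connected subgraph of $X$ that is a union of at most three geodesic
segments, possibly trivial. For a frame $S$ and a finite set of cells $Y$, put
$$f_\alpha(S,Y)=\frac{|E(S)\cup E(Y)|}{\ell}-\alpha|Y|.$$

\begin{definition}
A finite set of cells $Y$ is \emph{$K$-sparse} if at most $K$ of its cells are based in any ball
of radius $2\rho\ell$. It is \emph{tight} for $(S,\alpha)$ if
$f_\alpha(S,Y)\leq f_\alpha(S,Y')$ for all $Y'\subseteq Y$, or equivalently if
\begin{equation}\label{tight}
\bigl|E(Z)\setminus\bigl(E(S)\cup E(Y\setminus Z)\bigr)\bigr|\leq\alpha\ell|Z|
\quad\text{for all }Z\subseteq Y.
\end{equation}
\end{definition}

By \eqref{tight}, a tight set remains tight when $S$ or $\alpha$ increases. The function
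$f=f_\alpha(S,\cdot)$ satisfies $f(W\cup Y)+f(W\cap Y)\leq f(W)+f(Y)$. So if $Y$ is tight, then
$f(W\cup Y)\leq f(W)$ for every finite $W$. Applying this twice shows that the union of two
tight sets is tight.

The next lemma says that sparseness improves itself. It lets us handle sets of unbounded size
with Lemma \ref{many}, which concerns only sets of bounded size.

\begin{lemma}\label{selfimprove}
Let $Y$ be $2M$-sparse and tight for $(S,\alpha)$. Then $Y$ is $M$-sparse, and each vertex of a
cell of $Y$ is joined to $S$ by a path of length at most $\rho\ell$ with edges in $E(Y)$.
\end{lemma}

\begin{proof}
Let $Z_0\subseteq Y$ be a nonempty set of cells based in a ball of radius $2\rho\ell$. Let
$Z_{j+1}\supseteq Z_j$ be the set of cells of $Y$ that share an edge with a cell of $Z_j$. Each
cell of $Z_j$ is based within $j\ell$ of the base point of a cell of $Z_0$, so
\begin{equation}\label{upper}
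|Z_\rho|\leq2M|Z_0|\leq4M^2.
\end{equation}
For $j<\rho$, Lemma \ref{many} gives $|E(Z_j)|\geq(1/2+7\eta)\ell|Z_j|$. At most
$\ell(|Z_{j+1}|-|Z_j|)$ of these edges belong to $E(Y\setminus Z_j)$. So \eqref{tight} yields
\begin{equation}\label{growth}
|Z_{j+1}|\geq(1+5\eta)|Z_j|-|E(S)\cap E(Z_j)|/\ell.
\end{equation}
The edges of $Z_j$ lie in a ball of radius $3\rho\ell$, which contains at most $18\rho\ell$
edges of $S$.

If $Y$ is not $M$-sparse, choose $Z_0$ with $|Z_0|>M$. Since $4\eta M\geq18\rho$, inequality
\eqref{growth} gives $|Z_\rho|\geq(1+\eta)^\rho|Z_0|>2M|Z_0|$, against \eqref{upper}.

Now let $Z_0$ be a single cell. If no $E(Z_j)$ with $j<\rho$ met $E(S)$, then \eqref{growth}
would give the same contradiction. So a chain of at most $\rho$ cells of $Y$, in which
consecutive cells share an edge, leads from the given cell to an edge of $S$.
\end{proof}

By the lemma, there are only finitely many $2M$-sparse tight sets for $(S,\alpha)$, and the
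union of two of them is again one. The empty set is tight. So the following definition makes
sense.

\begin{definition}
Let $Y_\alpha(S)$ be the largest $2M$-sparse set that is tight for $(S,\alpha)$. The \emph{hull}
$H_\alpha(S)$ is the union of $S$ and the boundaries of the cells of $Y_\alpha(S)$. We put
$\varphi_\alpha(S)=f_\alpha(S,Y_\alpha(S))$.
\end{definition}

The set $Y_\alpha(S)$ depends equivariantly on $S$, and it increases with $S$ and with $\alpha$.
In particular it is a step function of $\alpha$, and so are all the integrands below. It is
$M$-sparse and its cells are based within $\rho\ell$ of $S$. The part of $S$ in a ball of radius
$O(\ell)$ is covered by $O(1)$ balls of radius $\rho\ell$. Hence
\begin{equation}\label{local}
\text{$O(1)$ cells of $Y_\alpha(S)$ are based in any ball of radius $O(\ell)$.}
\end{equation}

\begin{lemma}\label{minimum}
Let $S,S'$ be frames.
\begin{enumerate}
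\item $\varphi_\alpha(S)\leq f_\alpha(S,Y)$ for every $2M$-sparse set $Y$.
\item $\varphi_\alpha(S')\leq\varphi_\alpha(S)+|E(S')\setminus E(H_\alpha(S))|/\ell$.
\item $\int_J|Y_\alpha(S)|\,d\alpha=\varphi_{\alpha_0}(S)-\varphi_{\alpha_1}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'$ minimize $f_\alpha(S,\cdot)$ among the subsets of $Y$. Then $Y'$ is tight and
$2M$-sparse, so $Y'\subseteq Y_\alpha(S)$. Since $Y_\alpha(S)$ is tight,
$\varphi_\alpha(S)\leq f_\alpha(S,Y')\leq f_\alpha(S,Y)$. This is (1). For (2), apply (1) to
$S'$ and $Y=Y_\alpha(S)$.

By (1), the function $\alpha\mapsto\varphi_\alpha(S)$ is the minimum of the finitely many affine
functions $\alpha\mapsto f_\alpha(S,Y)$ with $Y\subseteq Y_{\alpha_1}(S)$. It is therefore
continuous and piecewise affine, with derivative $-|Y_\alpha(S)|$ outside a finite set. This
gives (3).
\end{proof}

\begin{proposition}\label{convex}
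Let $S$ be a frame, $Y=Y_\alpha(S)$ and $H=H_\alpha(S)$.
\begin{enumerate}
\item Every geodesic between two vertices of $H$ lies in $H$.
\item A geodesic polygon with corners in $H$ has area at most $\kappa\nu$, where $\nu$ is the
number of pairs formed by a side of the polygon and a cell of $Y$ that meets it.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a claim. \emph{If $W$ is $M$-sparse, $\lambda$ is a possibly trivial geodesic, and
$\partial W+\lambda$ is supported in $H$, then $W\subseteq Y$.} Indeed, put $Z=W\setminus Y$.
Then $\partial Z+\lambda$ is supported in $H$, so Lemma \ref{few} gives
$$f_\alpha(S,Y\cup Z)\leq\varphi_\alpha(S)+(1/2-\alpha)|Z|.$$
As $Y\cup Z$ is $2M$-sparse and $\alpha>1/2$, Lemma \ref{minimum}(1) forces $Z=\emptyset$.

(1) Let $\lambda$ be such a geodesic. Join its endpoints to $S$ by paths in $H$ of length at
most $\rho\ell$. Join the two points reached by at most three consecutive geodesic segments in
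$S$. Together these form a path $p$ in $H$. The chain $\lambda+p$ is the sum of a geodesic
hexagon and two closed paths of length at most $2\rho\ell$, and the hexagon is a sum of four
geodesic triangles. By Lemma \ref{filling} and (R2), $\lambda+p=\partial W$ for a set $W$ that
is $(8C_1+4\kappa)\rho$-sparse, hence $M$-sparse. The claim gives $W\subseteq Y$, so
$\lambda=p+\partial W$ lies in $H$.

(2) By (1), every cycle of $H$ is a sum of geodesic triangles contained in $H$. By Lemma
\ref{filling} and the claim, each of these is $\partial W$ for some $W\subseteq Y$. So every
edge of $H$ outside $E(Y)$ separates $H$. If a closed path in $H$ traverses such an edge $e$,
then up to a cyclic shift it has the form $e\,p_1\,e^{-1}p_2$ with $p_1$ and $p_2$ closed, and
its area is at most $\Area(p_1)+\Area(p_2)$. By induction and (R2), the area of a closed path in
$H$ is at most $\kappa/\ell$ times the number of its traversals of edges of $E(Y)$. The polygon
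lies in $H$, and each of its sides traverses at most $\ell$ edges of any one cell.
\end{proof}

\subsection{Cutting a geodesic in two}\label{cutting}
By (R1), $\Gamma$ acts freely on unordered pairs of distinct vertices. So we can choose
geodesics $[x,y]$ equivariantly, with $[y,x]$ the reverse of $[x,y]$.

In this subsection and the next, $x,y,m$ are vertices with $\dist(m,[x,y])\leq\kappa\ell$, and
$$\gamma=[x,y],\qquad\gamma_1=[x,m],\qquad\gamma_2=[m,y],\qquad
T=\gamma\cup\gamma_1\cup\gamma_2.$$
By (R3), $T$ lies within $2\kappa\ell$ of $\gamma$. Also
$\dist(x,m)+\dist(m,y)\leq\dist(x,y)+2\kappa\ell$. So for $v_1\in\gamma_1$ and $v_2\in\gamma_2$
the triangle inequality gives
\begin{equation}\label{apart}
\dist(x,v_2)-\dist(x,v_1)\geq\dist(v_1,m)+\dist(m,v_2)-2\kappa\ell.
\end{equation}
In particular, a point within $O(\ell)$ of both $\gamma_1$ and $\gamma_2$ is within $O(\ell)$ of
$m$.

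The sets $Y_\alpha(\gamma)$, $Y_\alpha(\gamma_1)$ and $Y_\alpha(\gamma_2)$ are contained in
$Y_\alpha(T)$. We put
$$\Delta_\alpha=|Y_\alpha(T)\setminus Y_\alpha(\gamma)|
+|Y_\alpha(T)\setminus(Y_\alpha(\gamma_1)\cup Y_\alpha(\gamma_2))|.$$

\begin{proposition}\label{average}
We have $\int_J\Delta_\alpha\,d\alpha=O(1)$.
\end{proposition}

\begin{proof}
Let $\mu$ be a geodesic of length at most $\kappa\ell$ from $m$ to $\gamma$. By Proposition
\ref{convex}(1), the hulls of $\gamma\cup\mu$ and of $\gamma_1\cup\gamma_2$ both contain $T$. So
Lemma \ref{minimum}(2) gives
\begin{equation}\label{compare}
\varphi_\alpha(\gamma)\leq\varphi_\alpha(T)\leq\varphi_\alpha(\gamma\cup\mu)
\leq\varphi_\alpha(\gamma)+\kappa,\qquad
\varphi_\alpha(T)=\varphi_\alpha(\gamma_1\cup\gamma_2).
\end{equation}

For $i=1,2$, let $Y_i$ be a set of cells that are based within $\rho\ell$ of $\gamma_i$ and
satisfy the bound \eqref{local}. The cells common to $Y_1$ and $Y_2$, and the edges common to
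$E(\gamma_1)\cup E(Y_1)$ and $E(\gamma_2)\cup E(Y_2)$, are within $O(\ell)$ of $m$. So there are
$O(1)$ such cells and $O(\ell)$ such edges, and
$$f_\alpha(\gamma_1\cup\gamma_2,Y_1\cup Y_2)
=f_\alpha(\gamma_1,Y_1)+f_\alpha(\gamma_2,Y_2)+O(1).$$
We use this twice, together with Lemma \ref{minimum}(1). First take $Y_i=Y_\alpha(\gamma_i)$,
whose union is $2M$-sparse. Then take for $Y_i$ the set of cells of
$Y_\alpha(\gamma_1\cup\gamma_2)$ based within $\rho\ell$ of $\gamma_i$. The two resulting
inequalities say that
\begin{equation}\label{additive}
\varphi_\alpha(\gamma_1\cup\gamma_2)=\varphi_\alpha(\gamma_1)+\varphi_\alpha(\gamma_2)+O(1).
\end{equation}

Since $Y_\alpha(\gamma_1)$ and $Y_\alpha(\gamma_2)$ share $O(1)$ cells,
$$\Delta_\alpha=2|Y_\alpha(T)|-|Y_\alpha(\gamma)|-|Y_\alpha(\gamma_1)|-|Y_\alpha(\gamma_2)|
+O(1).$$
Integrate by Lemma \ref{minimum}(3), and apply \eqref{compare} and \eqref{additive} at
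$\alpha_0$ and at $\alpha_1$.
\end{proof}

\subsection{Slices and canonical paths}
We now adapt the slices of \cite{RS} to sets of cells. Distances between cells are measured
between their base points. Put $D=(\rho+2\kappa)\ell$, so that all cells of $Y_\alpha(T)$ are
based within $D$ of $\gamma$. For a vertex or cell $P$ within $D$ of $\gamma$, choose a closest
point of $\gamma$ and let $\tau(P)$ be its distance from $x$. For two such cells, write
$$P\prec Q\quad\text{if}\quad\dist(P,Q)>10D\ \text{ and }\ \dist(x,P)<\dist(x,Q).$$
The numbers $\dist(P,Q)$ and $|\tau(P)-\tau(Q)|$ differ by at most $2D$, and $\dist(x,P)$ and
$\tau(P)$ differ by at most $D$. Therefore
$$\tau(Q)-\tau(P)>12D\ \Longrightarrow\ P\prec Q\ \Longrightarrow\ \tau(Q)-\tau(P)>8D.$$
It follows that $\prec$ is a strict partial order. It also follows that the second condition in
its definition can be replaced by $\dist(y,P)>\dist(y,Q)$. So exchanging $x$ and $y$ reverses
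the order. Moreover, the order that $(x,m)$ defines on $Y_\alpha(\gamma_1)$ and the order that
$(m,y)$ defines on $Y_\alpha(\gamma_2)$ are both restrictions of $\prec$.

For a finite set $V$ of cells based within $D$ of $\gamma$, and $P\in V$, put
$$h_V(P)=|\{Q\in V:Q\prec P\}|-|\{Q\in V:P\prec Q\}|.$$
If $P\prec Q$, then $h_V(P)<h_V(Q)$. Hence
\begin{equation}\label{monotone}
h_V(P)\leq h_V(Q)\ \Longrightarrow\ \tau(P)\leq\tau(Q)+12D.
\end{equation}
The \emph{slices} of $V$ are the nonempty level sets of $h_V$, listed by increasing value.

By (R1), $\Gamma$ acts freely on nonempty finite sets of cells. So we can choose equivariantly,
for each such set, the base point of one of its cells. Let $\Sigma(V)$ be the sequence of the
points chosen for the slices of $V$.

\begin{definition}
Let $\Sigma(Y_\alpha(\gamma))=(p_1,\ldots,p_s)$, and put $p_0=x$ and $p_{s+1}=y$. The
\emph{canonical path} $\omega_\alpha(x,y)$ is the concatenation of the geodesics
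$[p_i,p_{i+1}]$, for $0\leq i\leq s$. We call these its \emph{sides}, and the $p_i$ its
\emph{corners}.
\end{definition}

The canonical path depends only on $\alpha,x,y$. It is equivariant, and $\omega_\alpha(y,x)$ is
the reverse of $\omega_\alpha(x,y)$.

\begin{lemma}\label{sides}
Each side of $\omega_\alpha(x,y)$ lies within $O(\ell)$ of $\gamma$ and meets $O(1)$ cells of
$Y_\alpha(\gamma)$. Any cell meets $O(1)$ sides.
\end{lemma}

\begin{proof}
By \eqref{monotone}, $\tau(p_i)\leq\tau(p_j)+12D$ for $i\leq j$. By (R3), a vertex $v$ of
$[p_i,p_{i+1}]$ is within $D+2\kappa\ell$ of the part of $\gamma$ between the parameters
$\tau(p_i)$ and $\tau(p_{i+1})$. So
\begin{equation}\label{between}
\tau(p_i)-O(\ell)\leq\dist(x,v)\leq\tau(p_{i+1})+O(\ell).
\end{equation}
Let $P\in Y_\alpha(\gamma)$ pass through $v$, so that $\tau(P)=\dist(x,v)+O(\ell)$. The slice of
$P$ has index at most $i$ or at least $i+1$. By \eqref{monotone} and \eqref{between}, $P$ is
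accordingly based within $O(\ell)$ of $p_i$ or of $p_{i+1}$. By \eqref{local} there are $O(1)$
such cells.

Now suppose that a cell meets $[p_i,p_{i+1}]$ at $v$ and also meets $[p_j,p_{j+1}]$, with $i<j$.
Applying \eqref{between} to both sides, we get $\tau(p_{i'})=\dist(x,v)+O(\ell)$ for
$i<i'\leq j$. These $j-i$ corners are base points of distinct cells of $Y_\alpha(\gamma)$, so
$j-i=O(1)$ by \eqref{local}.
\end{proof}

By an \emph{edit} of a sequence we mean the insertion or deletion of one entry.

\begin{lemma}\label{edit}
If $V\subseteq Y_\alpha(T)$ and $V'=V\cup\{P\}$ with $P\in Y_\alpha(T)\setminus V$, then
$\Sigma(V)$ and $\Sigma(V')$ differ by $O(1)$ edits.
\end{lemma}

\begin{proof}
Let $Q\in V$ satisfy $\tau(Q)<\tau(P)-24D$. By \eqref{monotone}, each cell in the slice of $Q$,
whether in $V$ or in $V'$, precedes $P$. On the cells that precede $P$ we have $h_{V'}=h_V-1$.
So $Q$ has the same slice in $V$ and in $V'$, and the slices of this kind come in the same order
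for both sets. The same holds when $\tau(Q)>\tau(P)+24D$, with $h_{V'}=h_V+1$. For both sets,
slices of the first kind come before slices of the second kind. All other slices consist of
cells $Q$ with $|\tau(Q)-\tau(P)|\leq24D$, and there are $O(1)$ of these by \eqref{local}.
\end{proof}

\begin{proposition}\label{paths}
The closed path $\omega_\alpha(x,m)\,\omega_\alpha(m,y)\,\omega_\alpha(y,x)$ has area
$O(1+\Delta_\alpha)$.
\end{proposition}

\begin{proof}
Write $Y=Y_\alpha(\gamma)$ and $Y_i=Y_\alpha(\gamma_i)$. Obtain $V_i$ from $Y_i$ by removing the
$O(1)$ cells based within $7D$ of $m$. For $P\in V_1$ and $Q\in V_2$, inequality \eqref{apart}
gives
$$\dist(x,Q)-\dist(x,P)>14D-(4\rho+2\kappa)\ell\geq10D,$$
so $P\prec Q$. Thus $h_{V_1\cup V_2}$ equals $h_{V_1}-|V_2|$ on $V_1$ and $h_{V_2}+|V_1|$ on
$V_2$, and $\Sigma(V_1\cup V_2)$ is $\Sigma(V_1)$ followed by $\Sigma(V_2)$.

We can pass from $Y$ through $Y_\alpha(T)$ to $V_1\cup V_2$ by adding or removing
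$\Delta_\alpha+O(1)$ cells, one at a time. We can pass from $V_i$ to $Y_i$ by adding $O(1)$
cells. By Lemma \ref{edit}, the sequences
$$\bigl(x,\ \Sigma(Y),\ y\bigr)\qquad\text{and}\qquad
\bigl(x,\ \Sigma(Y_1),\ m,\ \Sigma(Y_2),\ y\bigr)$$
have a common subsequence that contains the two end entries and omits $O(1+\Delta_\alpha)$
entries in all. They are the sequences of corners of $\omega=\omega_\alpha(x,y)$ and of
$\omega'=\omega_\alpha(x,m)\omega_\alpha(m,y)$.

Consider two consecutive entries of the common subsequence. If no entry is omitted between them,
then $\omega$ and $\omega'$ join them by the same geodesic. Otherwise the two subpaths form a
geodesic polygon. These polygons have $O(1+\Delta_\alpha)$ sides in all, their corners lie in
$H_\alpha(T)$, and the area of $\omega'\omega^{-1}$ is at most the sum of their areas. By
Proposition \ref{convex}(2) it remains to count the incidences between their sides and the cells
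of $Y_\alpha(T)$.

By Lemma \ref{sides}, a side of $\omega$ meets $O(1)$ cells of $Y$, and each cell of
$Y_\alpha(T)\setminus Y$ meets $O(1)$ sides of $\omega$. A side of $\omega_\alpha(x,m)$ meets
$O(1)$ cells of $Y_1$. It also meets $O(1)$ cells of $Y_2$, because such cells are within
$O(\ell)$ of both $\gamma_1$ and $\gamma_2$, hence of $m$. The same goes for the sides of
$\omega_\alpha(m,y)$. Finally, each cell of $Y_\alpha(T)\setminus(Y_1\cup Y_2)$ meets $O(1)$
sides of $\omega'$. The total is $O(1+\Delta_\alpha)$.
\end{proof}

\subsection{Solutions of small area}
For $g\in\Gamma$, let $\theta_\alpha(g)\in\F_n$ be the label of $\omega_\alpha(1,g)$.

\begin{theorem}\label{sections}
The maps $\theta_\alpha:\Gamma\to\F_n$ are set-theoretic sections of $\pi$. They satisfy
$\theta_\alpha(g^{-1})=\theta_\alpha(g)^{-1}$ and
$\Area\bigl(\theta_\alpha(\pi(e_i))e_i^{-1}\bigr)=O(1)$. For all $g,g'\in\Gamma$,
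$$\int_J\Area\bigl(\theta_\alpha(g)\,\theta_\alpha(g')\,\theta_\alpha(gg')^{-1}\bigr)\,d\alpha
=O(1).$$
\end{theorem}

\begin{proof}
The identity for inverses follows from the equivariance and symmetry of canonical paths. By
\eqref{local}, the path $\omega_\alpha(1,\pi(e_i))$ has $O(1)$ sides of length $O(\ell)$, so
(R2) gives the bound for the generators.

Choose a vertex $m$ within $\kappa\ell$ of $[1,g]$, $[g,gg']$ and $[1,gg']$. Let $u_0,u_1,u_2$
be the labels of the canonical paths from $m$ to $1$, $g$ and $gg'$. By Propositions \ref{paths}
and \ref{average}, the elements $\theta_\alpha(g)$, $\theta_\alpha(g')$ and
$\theta_\alpha(gg')$ differ from $u_0^{-1}u_1$, $u_1^{-1}u_2$ and $u_0^{-1}u_2$ respectively by
factors whose areas have integral $O(1)$. Since
$(u_0^{-1}u_1)(u_1^{-1}u_2)(u_0^{-1}u_2)^{-1}=1$, the estimate follows.
\end{proof}

\begin{corollary}\label{linear}
There is $C_0=C_0(d)$ with the following property. If $U$ is a set of words of total length $L$
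that all vanish at a tuple $\bar b$ in $\Gamma$, then $\bar b$ has a preimage $\bar a$ in $\F_n$
with $\sum_{u\in U}\Area(u(\bar a))\leq C_0L$.
\end{corollary}

\begin{proof}
Let $u\in U$, and let $g_1,\ldots,g_s\in\Gamma$ be the values of its letters at $\bar b$. We
have $g_1\cdots g_s=1$ and $\theta_\alpha(1)=1$, so
$$\theta_\alpha(g_1)\cdots\theta_\alpha(g_s)=\prod_{i=1}^{s-1}
\theta_\alpha(g_1\cdots g_i)\,\theta_\alpha(g_{i+1})\,\theta_\alpha(g_1\cdots g_{i+1})^{-1}.$$
The left side becomes $u(\theta_\alpha(\bar b))$ when each factor
$\theta_\alpha(\pi(e_i))^{\pm1}$ that comes from a constant is replaced by $e_i^{\pm1}$. By
Theorem \ref{sections}, the integral over $J$ of $\sum_u\Area(u(\theta_\alpha(\bar b)))$ is
therefore $O(L)$. As $J$ has length $\eta$, we can take $\bar a=\theta_\alpha(\bar b)$ for a
suitable $\alpha$.
\end{proof}

\section{Substitutions in solutions of equations}\label{Subst}

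We now define maps $\F_n\to\F_n$ that act on the occurrences of one pattern. They are not
homomorphisms, but a computation with $s$ multiplications detects this for only $O(ks)$
patterns. A relator offers on the order of $\ell$ patterns, and this is the origin of the
threshold $\ell/\log\ell$.

\subsection{Substitutions}

\begin{definition}
Let $w=w'w''$ be a reduced word of length $k$, cut into two nonempty parts, and let $z\in\F_n$.
For a reduced word $g$, insert $z$ between $w'$ and $w''$ in every occurrence of $w$. At the
same time insert $z^{-1}$ between $w''^{-1}$ and $w'^{-1}$ in every occurrence of $w^{-1}$. Let
$\Phi(g)\in\F_n$ be the resulting element. We call $\Phi$ a \emph{substitution} at the pattern
$\{w,w^{-1}\}$.
\end{definition}

Occurrences of $w$ may overlap one another, but all the insertion points are distinct. We have
$\Phi(g^{-1})=\Phi(g)^{-1}$. Also $\Phi$ fixes every word in which the pattern does not occur,
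in particular $1$ and the $e_i$. If $z\in\ker\pi$, then $\pi\circ\Phi=\pi$.

\begin{lemma}\label{mult}
For $g_1,\ldots,g_s\in\F_n$ there is a set of at most $3ks$ patterns such that every
substitution $\Phi$ at any other pattern satisfies
$\Phi(g_1\cdots g_s)=\Phi(g_1)\cdots\Phi(g_s)$.

Consequently, given a set of words $U$ of total length $L$ and a tuple $\bar a$ in $\F_n$, we
can exclude at most $3kL$ patterns so that $u(\Phi(\bar a))=\Phi(u(\bar a))$ for all $u\in U$
and all substitutions $\Phi$ at the remaining patterns.
\end{lemma}

\begin{proof}
For two factors, write $g_1=v_1v$, $g_2=v^{-1}v_2$ and $g_1g_2=v_1v_2$ without cancellation.
Exclude the at most $3(k-1)$ patterns that occur across the junction of one of these three
products. For any other pattern, $\Phi(g_1)=\Phi(v_1)\Phi(v)$,
$\Phi(g_2)=\Phi(v)^{-1}\Phi(v_2)$ and $\Phi(g_1g_2)=\Phi(v_1)\Phi(v_2)$. The first statement
follows by induction on $s$. For the second, apply the first to the values of the letters of
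each $u\in U$.
\end{proof}

Since $k=O(\log\ell)$, we can fix $c_0=c_0(d)>0$ so that, for large $\ell$,
\begin{equation}\label{budget}
L\leq c_0\ell/\log\ell\quad\Longrightarrow\quad(3+9C_0)kL\leq\eta\ell.
\end{equation}
In the next two subsections $U$ is a set of words of total length $L\leq c_0\ell/\log\ell$.

\subsection{Lifting equations}

\begin{proposition}\label{G1}
The set $U$ satisfies {\rm(G1)}.
\end{proposition}

\begin{proof}
Let $\bar b$ be a tuple in $\Gamma$. After discarding some words we may assume that all words of
$U$ vanish at $\bar b$. Choose a preimage $\bar a$ of $\bar b$ for which
$A=\sum_{u\in U}\Area(u(\bar a))$ is least. By Corollary \ref{linear} and \eqref{budget},
$A\leq C_0L\leq\ell$. Suppose that $A>0$.

Write the elements $u(\bar a)$ as products of conjugates $g\,r_i^{\pm1}g^{-1}$, using $A$
conjugates in all. Let $I$ be the set of indices $i$ that appear, so that $1\leq|I|\leq\ell$.
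The relators $r_i$ with $i\in I$ contain at most $\ell|I|$ occurrences of patterns. By (R4) they
contain at least $(1/2+9\eta)\ell|I|$ different patterns. So at least $18\eta\ell$ patterns
occur exactly once in this family of relators.

Apply Lemma \ref{mult} to $U$ and $\bar a$, and also to the chosen products of conjugates, which
have $3A$ factors in all. This excludes at most $3kL+9kA\leq\eta\ell$ patterns. Hence some
pattern that is not excluded occurs exactly once in the family, say as a subword $w$ of $r_j$.

Cut $w$ into two nonempty parts, and let $r_j=r'r''$ be the corresponding cut of $r_j$. Let
$\Phi$ be the substitution that inserts $z=(r''r')^{-1}$ at this cut of $w$. Then
$$\Phi(r_j)=r'zr''=1,\qquad\Phi(r_i)=r_i\quad\text{for }i\in I\setminus\{j\}.$$
Since $z\in\ker\pi$, the tuple $\Phi(\bar a)$ is a preimage of $\bar b$. Each
$u(\Phi(\bar a))=\Phi(u(\bar a))$ is the product of the corresponding elements
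$\Phi(g)\Phi(r_i)^{\pm1}\Phi(g)^{-1}$. Those with $i=j$ are trivial, and the others are
conjugates of relators or their inverses. So the total area at $\Phi(\bar a)$ is less than $A$,
a contradiction. Thus $A=0$.
\end{proof}

\subsection{Preserving inequations}
For (G2) we must find values in $\F_n$ that are not killed by $\pi$. The next lemma gives a
criterion that applies to words of any length.

\begin{lemma}\label{survive}
If a nonempty reduced word $g$ contains at most $\eta\ell$ different patterns, then
$\pi(g)\neq1$.
\end{lemma}

\begin{proof}
Consider a path in $X$ labelled $g$. Suppose that it has a non-geodesic subpath of length at
most $9\kappa\ell$, and let $p$ be a shortest one. Then $p$ is reduced and its proper subpaths
are geodesics, so it traverses no edge twice. Let $\lambda$ be a geodesic with the same
endpoints. It is shorter than $p$, so the chain $p+\lambda$ is nonzero. By (R2),
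$p+\lambda=\partial Z$ with $1\leq|Z|\leq18\kappa^2$. Lemma \ref{few}, with $H$ the image of
$p$, gives $|E(Z)\setminus E(p)|\leq\ell|Z|/2$. This contradicts Lemma \ref{many}.

So all subpaths of length at most $9\kappa\ell$ are geodesics. In a $\delta$-hyperbolic space, a
nonconstant path that is locally geodesic at a scale greater than $8\delta$ is not closed
\cite[Corollary III.H.1.14]{BH}. We apply this with $\delta=\kappa\ell$.
\end{proof}

\begin{lemma}\label{shorten}
At every pattern there is a substitution $\Phi$ such that $1\leq|\Phi(g)|<|g|$ for all reduced
words $g$ in which the pattern occurs.
\end{lemma}

\begin{proof}
Let $w=z_1\cdots z_k$ represent the pattern. Since $k>2n+1$, there are $2\leq i<j\leq k$ with
$z_i=z_j$. Choose them with $j-i$ least. Let $\Phi$ insert $(z_i\cdots z_{j-1})^{-1}$ just
before $z_i$.

If two occurrences of $w$ started $s$ letters apart, with $0<s<j-i$, then $z_2=z_{2+s}$, against
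minimality. So the blocks $z_i\cdots z_{j-1}$ in the occurrences of $w$, and their inverses in
the occurrences of $w^{-1}$, are pairwise disjoint in $g$. The element $\Phi(g)$ is obtained by
deleting them all.

A block contains neither the first nor the last letter of its occurrence, and occurrences of $w$
and of $w^{-1}$ are disjoint. So in a maximal run of adjacent blocks, either all come from $w$
or all come from $w^{-1}$. A run of the first kind begins with $z_i$ and is followed by the
letter $z_j=z_i$. A run of the second kind ends with $z_i^{-1}$ and is preceded by the same
letter. Therefore any two letters that are adjacent after the deletion also appear side by side,
in that order, in $g$. The resulting word is reduced, and it keeps the first letter of $g$.
\end{proof}

\begin{proposition}\label{G2}
The set $U$ satisfies {\rm(G2)}.
\end{proposition}

\begin{proof}
Among the tuples in $\F_n$ at which the same words of $U$ vanish as at the given one, choose
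$\bar a$ with $\sum_{u\in U}|u(\bar a)|$ least. Lemma \ref{mult} excludes at most
$3kL\leq\eta\ell$ patterns. Suppose that another pattern occurs in some $u(\bar a)$, and let
$\Phi$ be the substitution of Lemma \ref{shorten} at that pattern. Since
$u(\Phi(\bar a))=\Phi(u(\bar a))$ for all $u\in U$, the same words vanish at $\Phi(\bar a)$ and
at $\bar a$, while the sum of the lengths is smaller. This is impossible.

So each $u(\bar a)$ contains at most $\eta\ell$ different patterns. By Lemma \ref{survive}, the
same words of $U$ vanish at $\bar a$ and at $\pi(\bar a)$.
\end{proof}

Propositions \ref{G1} and \ref{G2} prove Proposition \ref{core}.

\subsection{The threshold}\label{final}

\begin{proof}[Proof of Theorem \ref{main}(1) and Theorem \ref{lifting}]
By Fact \ref{hyp} and Lemma \ref{patterns}, conditions (R1)--(R4) hold almost surely. When they
do, Lemma \ref{compress} shows that for all $t\geq2$, every set of words in $t$ variables of
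total length at most $c\ell/\log t$ is good. As explained in Section \ref{Reduce}, this gives
Theorem \ref{main}(1). Condition (G1) gives the first statement of Theorem \ref{lifting}.

Let $G\leq\Gamma$ have a presentation as in that theorem. Its generators solve the system formed
by its relators. Lifting this solution gives a homomorphism $G\to\F_n$ whose composition with
$\pi$ is the inclusion. So $G$ embeds in $\F_n$ and is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose first that $d>0$. Let $\chi:\F_n\to\Z/3\Z$ be a nonzero homomorphism, say with
$\chi(e_1)\neq0$. Whatever the first $\ell-2$ letters of a relator are, there is a sign
$\epsilon$ such that both $e_2^{\epsilon}e_1$ and $e_2^{\epsilon}e_1^{-1}$ are possible endings.
They give different values of $\chi$. So $\chi$ kills all relators with probability at most
$(1-(2n-1)^{-2})^N$, which tends to $0$. There are finitely many $\chi$. Hence almost surely
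some $n$ relators, which we renumber $r_1,\ldots,r_n$, map to a basis of $(\Z/3\Z)^n$. Consider
the sentence
$$\forall x_1\ldots\forall x_n\ \bigl(r_1(\bar x)=1\wedge\cdots\wedge r_n(\bar x)=1
\ \rightarrow\ x_1=1\bigr).$$
A solution of the equations in $\F_n$ generates a free group with no nonzero homomorphism to
$\Z/3\Z$, that is, the trivial group. So the sentence is true in $\F_n$. It fails at the
generators of $\Gamma$, since $\pi(e_1)\neq1$ by (R2). If $d=0$, we use instead the sentence
$r_1(e_1,\ldots,e_n)\neq1$, which has constants.

In both cases the sentence has at most $n$ variables and length at most $n\ell+1$, and it uses
an alphabet of $2n$ letters. This settles the range $n\leq t<4n^2$. For $4n^2\leq t\leq\ell$,
let $j\geq 1$ be the largest integer with $(2n)^j\leq\sqrt t$, so that
$j\geq\log t/(4\log 2n)$. Replace the relators by their $j$-abbreviations, quantify the new
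variables universally, and add the vanishing of the defining words as a hypothesis. The new
sentence is equivalent to the old one in both groups. It has at most $n+2\sqrt t\leq t$
variables, and its length is at most $6\sqrt t+n\lceil\ell/j\rceil+1\leq C\ell/\log t$ for a
suitable $C=C(n)$.
\end{proof}

\begin{remark}
In one direction only the equations in the hypothesis need to be short. Let $V(\bar x)=1$ be a
system as in Theorem \ref{lifting}, and let $\psi(\bar x)$ be a positive formula of any length
and with any quantifiers. Positive formulas are preserved by surjective homomorphisms. So if
$\forall\bar x\,(V(\bar x)=1\rightarrow\psi(\bar x))$ is true in $\F_n$, then it is true in
every $\Gamma_\ell$ that satisfies the conclusion of Theorem \ref{lifting}.
\end{remark}

We do not know whether alternating quantifiers can separate the two groups sooner. The following
would be a common strengthening of Theorem \ref{main}(1) and the theorem of \cite{KMS}.

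\begin{conjecture}
Theorem \ref{main}(1) holds for all first-order sentences in prenex form, possibly with a
smaller constant $c$.
\end{conjecture}

\end{document}
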